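# Conjugate pairs of a linear feedback shift register: a proof by counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Ezerman, Ling and Wang counted the conjugate pairs shared by any two cycles of a binary linear feedback shift register (LFSR) with squarefree characteristic polynomial. We give a short proof of their theorem from the definitions. Taken over all phases at once, the conjugate pairs form a Cartesian product. One pigeonhole argument then distributes this product among the cycles, replacing both the cycle-structure theorem and the Chinese remainder theorem for non-coprime moduli.

## 1. Known results and what is new

The cycle joining method builds de Bruijn sequences by splicing the cycles of a shift register at conjugate pairs. To apply it, one must know which pairs any two cycles share.

For an irreducible characteristic polynomial, Hauge and Helleseth [6] showed that these pairs are counted by cyclotomic numbers. Products of primitive polynomials of coprime degrees were treated in [7], and products of two irreducible polynomials in [2]. The main theorem of Chang, Ezerman, Ling and Wang [1, Theorem 3] covers every product of distinct irreducible polynomials. Li and Lin [8, Theorem 4] obtained a similar result for pairwise coprime factors, using the "association graphs" of the factors. A later treatment through Zech logarithms is given in [4].

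The simplest earlier proof I know is the one in [1], and it is the one compared in detail here. It fixes two cycles and solves systems of congruences for two unknown shifts. It rests on four separately proved results:

1. the correspondence between cycles and cyclotomic classes [6, Theorem 3];
2. a shift-and-add lemma expressing certain solution counts as cyclotomic numbers ([1, Lemma 1], proved in [2]);
3. the cycle-structure theorem ([1, Lemma 2], proved in [3]);
4. the Chinese remainder theorem for non-coprime moduli [1, Theorem 2].

**What is new is the proof**, which assumes none of these results. We identify the state space with a ring in which conjugation is $z\mapsto z+1$, and we count states rather than shifts. Cyclotomic numbers then appear by their definition, so items 1 and 2 are not needed. Items 3 and 4 follow together from a single count. No system of congruences is solved. The whole proof, prerequisites included, is Section 3.

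The ring description of an LFSR is classical, and for irreducible polynomials the form $z\mapsto z+1$ of conjugation is in [6]. Counting the cycles in a product of cycles goes back to Elspas [5] and is also used in [2, 3]. Phase differences modulo pairwise gcds appear in [1, 8]. Our pigeonhole step is modelled on the familiar "injective, hence surjective" proof of the Chinese remainder theorem for coprime moduli.

## 2. The theorem

**Sequences.** Let $L$ be the left shift on binary sequences, and let $\Omega(g)=\ker g(L)$. Letting $x$ act as $L$ makes $\Omega(g)$ a module over $\mathbb F_2[x]/(g)$. A sequence in $\Omega(g)$ is identified with its *state*, its first $\deg g$ terms, which may be chosen freely.

Let $f=p_1\cdots p_s$ have degree $n$, where the $p_i\ne x$ are distinct irreducible polynomials over $\mathbb F_2$. Since $f(0)=1$, the shift permutes $\Omega(f)$. Its orbits $[z]$ are the *cycles*.

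Let $\sigma\in\Omega(f)$ have state $(1,0,\dots,0)$. The *conjugate* of $z$ is $z+\sigma$, so the number of conjugate pairs shared by cycles $C$ and $C'$ is

$$N(C,C')=\#\{z\in C: z+\sigma\in C'\}.$$

As in [1], both orders of a pair are counted when $C=C'$.

**Cyclotomy.** In the field $F_i=\mathbb F_2[x]/(p_i)$, fix a primitive element $\alpha_i$. Let $H_i=\langle x\rangle\le F_i^*$ have order $e_i$ and index $t_i$. The *cyclotomic numbers* of $F_i$ are

$$(h,k)_{t_i}=\#\{z\in\alpha_i^hH_i: z+1\in\alpha_i^kH_i\}.$$

The space $\Omega(p_i)$ is one-dimensional over $F_i$, so it has $t_i$ nonzero cycles, each of length $e_i$. Choose representatives $\mathbf s^i_0,\dots,\mathbf s^i_{t_i-1}$, labelled so that $[\mathbf s^i_j]=\alpha_i^j[\mathbf s^i_0]$. Write

$$\sigma=\sum_i L^{c_i}\mathbf s^i_{d_i}.$$

Step 1 below shows that this is possible.

**The two cycles.** Fix $E\subseteq\{1,\dots,s\}$ and labels $j_i$ for $i\in E$. Put $y_i=\mathbf s^i_{j_i}$ for $i\in E$ and $y_i=0$ otherwise. The period $m_i$ of $y_i$ is $e_i$ in the first case and $1$ in the second. For a phase vector $\ell\in\mathbb Z^s$, put

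$$y(\ell)=\sum_iL^{\ell_i}y_i,\qquad C_\ell=[y(\ell)].$$

With $M_0=1$ and $M_i=\operatorname{lcm}(m_1,\dots,m_i)$, the range of phases used in [1] is

$$\Lambda=\{\ell: 0\le \ell_i<\delta_i\text{ for all }i\},\qquad \delta_i=\gcd(m_i,M_{i-1}).$$

A second choice $E',j_i'$ defines $y_i'$, $m_i'$, $y'(\ell')$, $C'_{\ell'}$ and $\Lambda'$ in the same way. Finally, let

$$\Gamma_i=\{(u,v): 0\le u<m_i,\ \ 0\le v<m_i',\ \ L^uy_i+L^vy_i'=\mathbf s^i_{d_i}\}.$$

**Theorem** ([1, Theorem 3]).

1. *If $N(C_\ell,C'_{\ell'})>0$, then*
   - (a) $E\cup E'=\{1,\dots,s\}$;
   - (b) $j_i=d_i$ *for* $i\in E\setminus E'$, *and* $j_i'=d_i$ *for* $i\in E'\setminus E$;
   - (c) $(j_i-d_i,\,j_i'-d_i)_{t_i}>0$ *for* $i\in E\cap E'$.

2. *$N(C_\ell,C'_{\ell'})$ is the number of tuples $((u_i,v_i))_i\in\Gamma_1\times\dots\times\Gamma_s$ that satisfy, modulo $\gcd(e_i,e_k)$,*

$$\begin{aligned}
c_i+u_i-\ell_i&\equiv c_k+u_k-\ell_k &&(i,k\in E),\\
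c_i+v_i-\ell_i'&\equiv c_k+v_k-\ell_k' &&(i,k\in E').
\end{aligned}$$

3. *If (a) and (b) hold, then*

$$\sum_{\ell\in\Lambda,\ \ell'\in\Lambda'}N(C_\ell,C'_{\ell'})=\prod_{i\in E\cap E'}(j_i-d_i,\,j_i'-d_i)_{t_i}.$$

   *Otherwise the sum is $0$.*

The proviso in part 3 is tacit in [1], and it is necessary. For $E=E'=\varnothing$ the sum is $0$, while the empty product is $1$.

Our labelling includes the one used in [1, 6]. There the $j$-th representative has the form $(\mu(\alpha_i^jx^k))_{k\ge0}$ for a nonzero linear functional $\mu$ on $F_i$, and this sequence is $\alpha_i^j$ times the $0$-th representative.

## 3. Proof

### Step 1. Conjugation is adding 1

The sequence $\sigma$ begins with a $1$, then $n-1$ zeros, then $f(0)=1$. So for $1\le k\le n$, the sequence $L^k\sigma$ begins with exactly $n-k$ zeros. These $n$ sequences therefore form a basis of $\Omega(f)$. Consider the maps

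$$\Omega(f)\ \longleftarrow\ \mathbb F_2[x]/(f)\ \longrightarrow\ F_1\times\dots\times F_s,$$

given by $r\mapsto r\sigma$ and by reduction. The first is onto, the second is injective, and all three spaces have dimension $n$. Hence both are isomorphisms of $\mathbb F_2[x]$-modules.

Use them to identify $\Omega(f)$ with $\prod_i F_i$. Then $\Omega(p_i)$, the part killed by $p_i$, is the factor $F_i$, and $\sigma=1=(1,\dots,1)$. Each component of $\sigma$ is nonzero, so $c_i$ and $d_i$ exist. In $F_i$ we have

$$x^{c_i}\mathbf s^i_{d_i}=1,\qquad\text{and hence}\qquad[\mathbf s^i_j]=\alpha_i^{j-d_i}H_i. \tag{1}$$

### Step 2. Take all phases at once

Let $B=\prod_i[y_i]$ and $B'=\prod_i[y_i']$. These are the unions of all the $C_\ell$ and of all the $C'_{\ell'}$, respectively. Since $1$ is added coordinatewise,

$$X:=\{z\in B: z+1\in B'\}=\prod_iX_i,\qquad X_i=\{z\in[y_i]: z+1\in[y_i']\}.$$

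The size of each factor can be read from (1).

- If $i\in E\cap E'$, then $|X_i|=(j_i-d_i,\,j_i'-d_i)_{t_i}$ by definition.
- If $i$ lies in exactly one of $E,E'$, then one of $[y_i],[y_i']$ is $\{0\}$. So $|X_i|=1$ if the other contains $1$, that is, if its label is $d_i$. Otherwise $|X_i|=0$.
- If $i$ lies in neither, then $|X_i|=0$.

Thus $X\neq\varnothing$ exactly when (a)–(c) hold. **This proves part 1.** It also shows that $|X|$ is the value asserted in part 3.

### Step 3. Separate the cycles by counting

Every element of $B$ is $y(w)$ for some $w$, with each $w_i$ unique modulo $m_i$. Define its *signature* to be the family of residues

$$\big(w_i-w_k \bmod \gcd(m_i,m_k)\big)_{i,k}.$$

**Lemma.** *The cycles $C_\ell$, $\ell\in\Lambda$, are distinct and partition $B$. Two elements of $B$ lie on the same cycle if and only if they have the same signature.*

*Proof.* The shift adds $1$ to every $w_i$. So the signature is constant on cycles, and every cycle in $B$ has length $M_s$. Since $\delta_i=m_iM_{i-1}/M_i$, the number of cycles in $B$ is

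$$\frac{m_1\cdots m_s}{M_s}=\delta_1\cdots\delta_s=|\Lambda|.$$

Suppose that distinct $\ell,\tilde\ell\in\Lambda$ give the same signature, and let $i$ be the first position where they differ. Then $\ell_i-\tilde\ell_i$ is divisible by $\gcd(m_i,m_k)$ for every $k<i$, and so by

$$\operatorname*{lcm}_{k<i}\ \gcd(m_i,m_k)=\gcd(m_i,M_{i-1})=\delta_i.$$

(On prime exponents, this identity says that $\min$ distributes over $\max$.) That is impossible, because $0<|\ell_i-\tilde\ell_i|<\delta_i$.

So the $|\Lambda|$ cycles $C_\ell$, $\ell\in\Lambda$, have pairwise different signatures, and by the count there are no other cycles in $B$. Both claims follow. ∎

Apply the lemma to $B$ and $B'$. For each $z\in X$ there is exactly one $(\ell,\ell')\in\Lambda\times\Lambda'$ with $z\in C_\ell$ and $z+1\in C'_{\ell'}$. The sum in part 3 is therefore $|X|$. **This proves part 3.**

Finally, by (1) the equation defining $\Gamma_i$ says $x^{c_i+u}y_i+x^{c_i+v}y_i'=1$. So the tuples in $\prod_i\Gamma_i$ correspond bijectively to the elements $z\in X$, through

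$$z=y(c+u),\qquad z+1=y'(c+v), \tag{2}$$

where $c=(c_i)$, $u=(u_i)$ and $v=(v_i)$. By the lemma, $z\in C_\ell$ exactly when $y(c+u)$ and $y(\ell)$ have the same signature. This is the first family of congruences in part 2, since $m_i=1$ for $i\notin E$. Likewise, $z+1\in C'_{\ell'}$ is the second family. **This proves part 2.** ∎

## 4. Consequences and scope

**The main algorithm.** The proof also gives the correctness of the main algorithm of [1] (Theorem 4 there). For the given pair of cycles, that algorithm runs through the tuples of local solutions $(U_i,V_i)$ of $x^{U_i}y_i+x^{V_i}y_i'=1$. It outputs $y(U)$ and its conjugate when $y(U)$ has the signature of $y(\ell)$ and $y'(V)$ has that of $y'(\ell')$, each cycle being tested with its own periods. This is the bijection (2) with $U=c+u$ and $V=c+v$. So every shared pair is output exactly once, and nothing else is output.

**Coprime periods.** If the $e_i$ are pairwise coprime, then $|\Lambda|=|\Lambda'|=1$. Thus $B$ and $B'$ are single cycles, and Step 2 gives [1, Corollary 1].

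**Repeated factors and other fields.** Irreducibility was used only to label the local cycles and evaluate the $|X_i|$. The argument therefore covers the setting of pairwise coprime factors considered in [8], over any finite field.

Let $f=g_1\cdots g_s\in\mathbb F_q[x]$, where the $g_i$ are monic and pairwise coprime and $f(0)\ne0$. Call two states conjugate if they differ exactly in the first entry, that is, by $\theta\sigma$ with $\theta\in\mathbb F_q^*$. Take any $y_i,y_i'\in\Omega(g_i)$, with periods $m_i,m_i'$. Define $C_\ell$, $C'_{\ell'}$, $\Lambda$, $\Lambda'$ and signatures as before. Let $\sigma_i$ be the component of $\sigma$ in $\Omega(g_i)$, and put

$$K_i^\theta=\{(U,V)\in\mathbb Z/m_i\times\mathbb Z/m_i':\ L^Vy_i'-L^Uy_i=\theta\sigma_i\}.$$

**Proposition.** *The conjugate pairs in $C_\ell\times C'_{\ell'}$ correspond bijectively to the choices of $\theta\in\mathbb F_q^*$ and $((U_i,V_i))_i\in\prod_iK_i^\theta$ for which $y(U)$ and $y'(V)$ have the signatures of $y(\ell)$ and $y'(\ell')$, respectively. Their total number over $\Lambda\times\Lambda'$ is $\sum_{\theta}\prod_i|K_i^\theta|$.*

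*Proof.* Step 1 identifies $\Omega(f)$ with $\prod_i\mathbb F_q[x]/(g_i)$, because the term of $\sigma$ following its $n-1$ zeros is $-f(0)\ne0$. The $i$-th factor is $\Omega(g_i)$, since $g_i$ is a unit in every other factor. For fixed $\theta$, the equation $z'-z=\theta\sigma$ on $B\times B'$ splits by coordinates, so its solutions are parametrized by $\prod_iK_i^\theta$. The lemma uses only the integers $m_i$, so it applies unchanged and assigns these solutions to cycles. ∎

The same identification proves [1, Proposition 2], which says that no binary cycle contains a conjugate pair when $x+1$ divides $f$. Indeed, evaluation at $x=1$ is then a ring homomorphism $\mathbb F_2[x]/(f)\to\mathbb F_2$. It is constant on cycles and takes different values at $z$ and $z+1$.

## References

[1] Z. Chang, M. F. Ezerman, S. Ling, H. Wang, On binary de Bruijn sequences from LFSRs with arbitrary characteristic polynomials, *Des. Codes Cryptogr.* 87 (2019); arXiv:1611.10088.

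[2] Z. Chang, M. F. Ezerman, S. Ling, H. Wang, Construction of de Bruijn sequences from product of two irreducible polynomials, *Cryptogr. Commun.* 10 (2018), 251–275; arXiv:1604.04351.

[3] Z. Chang, M. F. Ezerman, S. Ling, H. Wang, The cycle structure of LFSR with arbitrary characteristic polynomial over finite fields, *Cryptogr. Commun.* 10 (2018); arXiv:1612.07928.

[4] Z. Chang, M. F. Ezerman, A. A. Fahreza, S. Ling, J. Szmidt, H. Wang, Binary de Bruijn sequences via Zech's logarithms, arXiv:1705.03150.

[5] B. Elspas, The theory of autonomous linear sequential networks, *IRE Trans. Circuit Theory* 6 (1959), 45–60.

[6] E. R. Hauge, T. Helleseth, De Bruijn sequences, irreducible codes and cyclotomy, *Discrete Math.* 159 (1996), 143–154.

[7] C. Li, X. Zeng, C. Li, T. Helleseth, M. Li, Construction of de Bruijn sequences from LFSRs with reducible characteristic polynomials, *IEEE Trans. Inform. Theory* 62 (2016), 610–624.

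[8] M. Li, D. Lin, De Bruijn sequences, adjacency graphs and cyclotomy, *IEEE Trans. Inform. Theory* 64 (2018), 2941–2952; IACR ePrint 2016/393.
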